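\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Ll}{\mathfrak L}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[IPDSAW: a short proof]{Interacting partially directed self-avoiding walk: a short proof of the partition function asymptotics}
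\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The interacting partially directed self-avoiding walk (IPDSAW) is a polymer model with an extended, a critical and a collapsed regime. Carmona and P\'etr\'elis described the asymptotics of its partition function in each of them. We give a short and self-contained proof of their theorem.

At criticality, an energy estimate for a three-term recurrence replaces the local limit theorem for excursion areas and the strong renewal theorem. It gives the prefactor in closed form and corrects the value stated originally. In the collapsed regime, a single exponential tilt serves for all lengths and yields the sharp equivalent due to Legrand and P\'etr\'elis. The scaling limit of the horizontal extension follows in all three regimes.
\end{abstract}
\maketitle

\section{Introduction}

The IPDSAW goes back to Zwanzig and Lauritzen \cite{ZL68}. It is one of the few polymer models whose collapse transition is understood rigorously. Our aim is to reprove, by elementary means, Theorem~2.1 of Carmona and P\'etr\'elis \cite{CP15} on the partition function, and with it their Theorem~2.2 on the horizontal extension. The results of \cite{CP15} on the envelopes of the path are not treated here.

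\subsection{Model}
A configuration of length $L$ is a sequence of signed vertical stretches $l=(l_1,\dots,l_N)\in\Z^N$ with $N+\sum_i|l_i|=L$. Its \emph{horizontal extension} is $N_l=N$. For $\beta>0$ we set
\[
H_{L,\beta}(l)=\beta\sum_{i=1}^{N-1}\min(|l_i|,|l_{i+1}|)\,1_{\{l_il_{i+1}<0\}},\qquad
P_{L,\beta}(l)=\frac{e^{H_{L,\beta}(l)}}{Z_{L,\beta}},
\]
where $Z_{L,\beta}$ is the normalizing sum. The excess partition function is $\tZ_{L,\beta}=e^{-\beta L}Z_{L,\beta}$, and the excess free energy is $\tilde f(\beta)=\lim_L L^{-1}\log\tZ_{L,\beta}$.

\subsection{Random walk representation and collapse transition}
Put
\[
x=e^{-\beta/2},\qquad c_\beta=\frac{1+x}{1-x},\qquad \Gamma_\beta=x^2c_\beta .
\]
Under $\bP$, let $V_n=U_1+\dots+U_n$ have i.i.d.\ increments with $\bP(U_1=k)=x^{|k|}/c_\beta$. Their variance is $\sigma^2=2x/(1-x)^2$. We write $\Ll(h)=\log\bE[e^{hU_1}]$ for $|h|<\beta/2$, and $G_N=\sum_{i=1}^N|V_i|$.

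Following \cite{NP13}, let $v_i=(-1)^{i-1}l_i$ and $v_0=v_{N+1}=0$. The $i$-th term of the sum defining $H_{L,\beta}$ equals $\frac12(|v_i|+|v_{i+1}|-|v_{i+1}-v_i|)$. Therefore
\begin{equation}\label{rep}
e^{H_{L,\beta}(l)-\beta L}=x^{2N}\prod_{i=0}^Nx^{|v_{i+1}-v_i|}
=c_\beta\,\Gamma_\beta^N\,\bP(V_i=v_i,\ 1\le i\le N+1).
\end{equation}
The function $\beta\mapsto\Gamma_\beta$ decreases from $\infty$ to $0$, and $\beta_c$ is defined by $\Gamma_{\beta_c}=1$.

\section{Main results}

\subsection{Partition function and horizontal extension}
For $\beta>\beta_c$, the rate function of \cite{CNP16,CP15} is
\begin{equation}\label{defG}
\widetilde G(a)=a\log\Gamma_\beta+a\inf_{h_0,h_1}\Big\{\int_0^1\Ll(rh_0+h_1)\,dr-\frac{h_0}{a^2}\Big\},\qquad a>0,
\end{equation}
with $h_1$ and $h_0+h_1$ ranging over $(-\beta/2,\beta/2)$. In those papers the convex function in braces is evaluated at its critical point, which gives the same value. We shall see that $\widetilde G$ has a unique maximizer $a(\beta)$.

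\begin{theorem}[Asymptotics of the partition function]\label{main}
As $L\to\infty$:
\begin{enumerate}
\item if $\beta<\beta_c$, then $\tilde f(\beta)>0$ and $\tZ_{L,\beta}\sim c\,e^{\tilde f(\beta)L}$ for some $c>0$;
\item if $\beta=\beta_c$, then
\[
\tZ_{L,\beta}\sim\frac{c}{L^{2/3}}\qquad\text{with}\qquad c=\frac{c_\beta}{6^{1/3}\,\sigma^{4/3}\,\Gamma(2/3)};
\]
\item if $\beta>\beta_c$, then $\tZ_{L,\beta}\sim c\,L^{-3/4}e^{\widetilde G(a(\beta))\sqrt L}$ for some $c>0$.
\end{enumerate}
\end{theorem}

Let $B$ be a standard Brownian motion and define $g_a$ by $\int_0^{g_a}|B_s|\,ds=a$. Let $\cA$ be the integral of the modulus of a standard Brownian bridge on $[0,1]$.

\begin{theorem}[Horizontal extension]\label{ext}
Under $P_{L,\beta}$, as $L\to\infty$:
\begin{enumerate}
\item if $\beta<\beta_c$, then $N_l/L$ converges in probability to some $e(\beta)\in(0,1)$;
\item if $\beta=\beta_c$, then $N_l/L^{2/3}$ converges in law to $\sigma^{-2/3}g_1$ conditioned on $B_{g_1}=0$. This is the law of $(\sigma\cA)^{-2/3}$ biased by $\cA^{-1/3}$;
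\item if $\beta>\beta_c$, then $N_l/\sqrt L$ converges in probability to $a(\beta)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
(1) In the collapsed regime, \cite{CP15} states a lower and an upper bound, with prefactors $c_1L^{-\kappa}$ and $c_2L^{-1/2}$. Both follow from Theorem~\ref{main}(3), with $\kappa=3/4$. The equivalent itself was first proved in \cite{LP22}.

(2) The critical prefactor printed in \cite{CP15} needs a correction. It reads
\[
\frac{1+e^{\beta/2}}{(24\pi\sigma^2)^{1/2}\int_0^\infty y^{-3}w(y^{-3/2})\,dy},\qquad w(y)=\sigma^{-1}f_{ex}(y/\sigma),
\]
where $f_{ex}$ is the density of the Brownian excursion area. The integral is $\frac23\sigma^{1/3}$ times the moment of order $1/3$ of $f_{ex}$, and this moment equals $6^{1/3}\sqrt{\pi/2}/\Gamma(1/3)$ (see \cite{FL01}). So our constant is the same expression with numerator $2c_\beta$. Its value is about $0.457$ instead of $0.192$.

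The discrepancy can be traced. Assembling the estimates of \cite[Section~6.2]{CP15} gives the numerator $1+x$. These estimates use, for the first entrance of $V$ into $(-\infty,0]$, the tail constant $\sigma/\sqrt{2\pi}$ of the first return to $0$, which is too large by a factor $2/(1-x)$. Restoring this factor gives $2c_\beta$.

(3) The conditioning in Theorem~\ref{ext}(2) is described as formal in \cite{CP15}. We make it precise in Section~\ref{sec:ext}. The factor $\sigma^{-2/3}$ is absent from \cite{CP15}. It amounts to giving $B$ the variance $\sigma^2$, as is done in \cite{CNPT18}.
\end{remark}

\subsection{Discussion}
The proof of the critical case in \cite{CP15} combines the local limit theorem of \cite{DKW15} for the area of an excursion, a separate analysis of short excursions with large area, and Doney's strong renewal theorem \cite{Don97}. We use none of these. Our starting point is the three-term recurrence behind the exact solution of the model \cite{BGW92,OPB93}. The Airy scaling form of that solution for real arguments is known from an asymptotic analysis of $q$-series \cite{Pre95,OP07}, but this alone does not determine the asymptotics of the coefficients. We do not solve the recurrence. Instead we bound the derivative of the generating function up to the whole unit circle (Proposition~\ref{bound}), after which Cauchy's formula suffices. Mixing the real and imaginary parts of a quadratic form is a familiar device for sectorial operators. Here it applies because the modulus of the solution is monotone.

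In the collapsed regime, \cite{CNP16,LP22} use the tilt of Dobrushin and Hryniv \cite{DH96}, tuned to the ratio $(L-N)/N^2$. This calls for a preliminary localization of $N$ and for estimates that are uniform in the ratio. We fix the range of the tilt once and for all, and the sum over $N$ becomes an explicit Gaussian sum. The cutting into beads and the treatment of positivity at the two ends of a bead follow \cite{CNP16,LP22}; see also \cite{PW17}. The passage from one bead to the whole polymer is the classical one-big-jump principle \cite{CNW73}, which we reprove in a few lines.

In the extended regime we use the renewal theorem, as \cite{CP15} does. We include the verification of its hypotheses, which is omitted there.

To our knowledge, the new ingredients are Proposition~\ref{bound} and the use of a fixed tilt. The proof of Theorem~\ref{main} quotes only textbook results.

\section{Preparation}

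Below, $c$ and $C$ are positive constants which may change from line to line.

\subsection{Beads}
We give a weight $t>0$ to each horizontal step, since this will yield Theorem~\ref{ext}. For Theorem~\ref{main} one may take $t=1$. Let $\tZ_L(t)=\tZ_{L,\beta}E_{L,\beta}[t^{N_l}]$ and $\tZ_0(t)=1$. By \eqref{rep},
\begin{equation}\label{defZ}
\cZ(t,q):=\sum_{L\ge0}\tZ_L(t)q^L=c_\beta\sum_{N\ge0}(t\Gamma_\beta)^N\,\bE\big[q^{N+G_N};\,V_{N+1}=0\big].
\end{equation}
Equivalently, $\cZ$ is the total weight of all words $(v_1,\dots,v_N)\in\Z^N$, $N\ge0$, where a word weighs
\[
\prod_{i=0}^Nx^{|v_{i+1}-v_i|}\ \prod_{i=1}^N tx^2q^{|v_i|+1}\qquad(v_0=v_{N+1}=0).
\]
A \emph{bead} is a nonempty word with positive letters. Let $\cB(t,q)=\sum_L\cB_Lq^L$ be the total weight of the beads. By \eqref{defZ},
\begin{equation}\label{finite}
\cB(t,q)\le\cZ(t,q)<\infty\qquad\text{if } 0<q\le1\text{ and } t\Gamma_\beta\, q<1 .
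\end{equation}

The weight of a word factorizes wherever $v_iv_{i+1}\le0$. A word with no zero letter is an alternating sequence of beads and reflected beads, so such words have total weight $Y=1+2\cB+2\cB^2+\dots=(1+\cB)/(1-\cB)$. A zero letter weighs $\omega=tx^2q$, and cutting at the zeros gives $\cZ=Y/(1-\omega Y)$. We obtain the renewal equation
\begin{equation}\label{ren}
\cZ=1+\cB+\cF\cZ,\qquad \cF:=\omega+(1+\omega)\cB .
\end{equation}
This is an identity between power series in $q$ with nonnegative coefficients. The coefficients of $\cF$ satisfy $\cF_0=0$ and $\cF_1>0$.

\subsection{A trigonometric bound}
\begin{lemma}\label{trig}
For $m\ge2$ and $\xi,\theta\in[-\pi,\pi]$,
\[
\sum_{j=0}^{m-1}\big(1-\cos(\xi+j\theta)\big)\ge c\,m\min(1,\xi^2+m^2\theta^2).
\]
\end{lemma}
\begin{proof}
The sum equals $m(1-D\cos\xi')$, where $\xi'=\xi+\frac{m-1}2\theta$ and
\[
D=\frac1m\sum_{j=0}^{m-1}\cos\big((j-\tfrac{m-1}2)\theta\big)=\frac{\sin(m\theta/2)}{m\sin(\theta/2)} .
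\]
If $m|\theta|\ge\pi$, then $|D|\le(m\sin\frac\pi{2m})^{-1}\le2^{-1/2}$. Otherwise $0\le D\le1-cm^2\theta^2$ and $|\xi'|\le3\pi/2$. Hence $1-D\cos\xi'\ge c\max(m^2\theta^2,\xi'^2)$, and we conclude with $|\xi|\le|\xi'|+m|\theta|$.
\end{proof}

\section{The extended phase: proof of Theorem \ref{main}(1)}\label{sec:extended}

Assume that $t\Gamma_\beta>1$. We claim that $q\mapsto\cB(t,q)$ is continuous from $[0,1)$ to $[0,\infty]$ and tends to $\infty$ as $q\uparrow1$.

Lowering every letter by one maps the beads onto the nonempty words with nonnegative letters. This removes a factor $x^2$ and changes $t$ into $tq$. Cutting the new word at its zeros, we find
\begin{equation}\label{shift}
\cB(t,q)=x^2\Big[\sum_{k\ge0}(tx^2q^2)^k\big(1+\cB(tq,q)\big)^{k+1}-1\Big].
\end{equation}
The right side is a continuous $[0,\infty]$-valued function of $q>0$ and $\cB(tq,q)\in[0,\infty]$. Given $q'<1$, \eqref{finite} shows that $q\mapsto\cB(tq^m,q)$ is a convergent power series on $[0,q']$ for $m$ large. Applying \eqref{shift} $m$ times proves continuity on $(0,q']$. Continuity at $0$ follows from \eqref{finite}.

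The same lowering gives
\[
\cB(t,1)=x^2c_\beta\sum_{N\ge1}(t\Gamma_\beta)^N\,\bP(V_1,\dots,V_N\ge0,\ V_{N+1}=0).
\]
Some cyclic shift of the increments makes any bridge nonnegative. So the probability above is at least $\bP(V_{N+1}=0)/(N+1)\ge cN^{-3/2}$. Thus $\cB(t,1)=\infty$, and the claim follows by monotone convergence.

Since $\cF(t,0)=0$, there are $q_t<q_t'<1$ with $\cF(t,q_t)=1$ and $\cF(t,q_t')=2$. Hence $(\cF_Lq_t^L)_{L\ge1}$ is an aperiodic probability distribution with an exponential tail. The renewal theorem \cite[Chapter XIII]{Fel68}, applied to \eqref{ren}, gives
\begin{equation}\label{extt}
\lim_{L\to\infty}\tZ_L(t)\,q_t^L=\frac{1+\cB(t,q_t)}{q_t\,\partial_q\cF(t,q_t)}\in(0,\infty).
\end{equation}
For $t=1$ this is Theorem~\ref{main}(1), with $\tilde f(\beta)=-\log q_1$.\qed

\section{The collapsed phase: proof of Theorem \ref{main}(3)}\label{sec:collapsed}

Assume that $t\Gamma_\beta<1$. Constants may depend on $t$ in this section.

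\subsection{A single tilt}
The function $\ell(h)=\log(t\Gamma_\beta)+\Ll(h)$ is even and strictly convex. It is negative at $0$ and tends to $\infty$ at $\pm\beta/2$. Let $h_*$ be its positive zero, and set
\[
J=-\int_{-h_*}^{h_*}\ell(h)\,dh,\qquad I=\frac J{2h_*},\qquad\alpha=\frac{2h_*}{\sqrt J},\qquad h(r)=h_*(2r-1).
\]
By symmetry and an integration by parts,
\begin{equation}\label{ints}
\int_0^1\ell(h(r))\,dr=-I,\qquad\int_0^1\Ll'(h(r))\,dr=0,\qquad\int_0^1r\,\Ll'(h(r))\,dr=\frac I{2h_*}=\frac1{\alpha^2}.
\end{equation}
We also note that, for $n,L>0$,
\begin{equation}\label{square}
In+\frac{2h_*L}n=2\sqrt{JL}+\frac{I(n-\alpha\sqrt L)^2}n .
\end{equation}

Let $t=1$ for a moment. Choosing $(h_0,h_1)=(2h_*,-h_*)$ in \eqref{defG} gives $\widetilde G(a)\le-Ia-2h_*/a$. Equality holds at $a=\alpha$, because \eqref{ints} says that this choice is then the critical point. By \eqref{square} with $L=1$, the unique maximizer and the maximum of $\widetilde G$ are
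\begin{equation}\label{ident}
a(\beta)=\alpha,\qquad\widetilde G(a(\beta))=-2\sqrt J .
\end{equation}

Let $\nu_h(k)=e^{hk-\Ll(h)}\bP(U_1=k)$. Under $\bQ_n$, let $U_1,\dots,U_n$ be independent, with $U_j$ of law $\nu_{h_j}$ and $h_j=h_*(n+1-2j)/n$. Put $A_n=V_1+\dots+V_{n-1}=\sum_j(n-j)U_j$ and
\[
\cV_{n,y}=\{V_n=0,\ A_n=y\},\qquad\cV^+_{n,y}=\cV_{n,y}\cap\{V_1,\dots,V_{n-1}>0\}.
\]
By \eqref{rep} with $n=N+1$,
\[
\cB_L=c_\beta\sum_{n\ge2}(t\Gamma_\beta)^{n-1}\,\bP(\cV^+_{n,L-n+1}).
\]
On $\cV_{n,y}$ we have $\sum_jh_jU_j=2h_*y/n$. The midpoint rule gives $\sum_j\ell(h_j)=-In+O(1/n)$. Changing the measure and using \eqref{square}, we obtain
\begin{equation}\label{gauss}
\cB_L=\frac{c_\beta e^{2h_*}}{t\Gamma_\beta}\,e^{-2\sqrt{JL}}\sum_{n\ge2}e^{-I(n-\alpha\sqrt L)^2/n+O(1/n)}\;\bQ_n(\cV^+_{n,L-n+1}),
\end{equation}
where the error term does not depend on $L$.

\subsection{The weight of a long bead}
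\begin{lemma}\label{llt}
We have $\bQ_n(\cV^+_{n,y})\le Cn^{-2}$ for all $n$ and $y$. Moreover, there are $p>0$ and a centered Gaussian density $\varphi$ on $\R^2$ such that
\[
n^2\,\bQ_n(\cV^+_{n,y})\to p^2\varphi(0,\zeta)\qquad\text{when } n\to\infty\text{ and }\frac{y-n^2/\alpha^2}{n^{3/2}}\to\zeta .
\]
\end{lemma}

\begin{proof}
We may assume $n\ge4$. The laws $\nu_h$, $|h|\le h_*$, have uniformly bounded fourth moments. They give mass at least $c$ to both $0$ and $1$, so their characteristic functions satisfy $|\hat\nu_h(\theta)|\le e^{-c(1-\cos\theta)}$.

\emph{Step 1: without positivity.} Let $K\subset\{1,\dots,n\}$ be an interval with at least $n/2$ points, and let $S=\sum_{j\in K}U_j\,(1,\max K-j)\in\Z^2$. Given the increments outside $K$, the event $\cV_{n,y}$ prescribes the value of $S$. By Lemma~\ref{trig}, the characteristic function of $S$ satisfies
\begin{equation}\label{cf}
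\big|\bE_{\bQ_n}[e^{i\theta\cdot S}]\big|\le e^{-cn}+e^{-c(n\theta_1^2+n^3\theta_2^2)},\qquad\theta\in[-\pi,\pi]^2 .
\end{equation}
Fourier inversion gives
\begin{equation}\label{sup}
\bQ_n(\cV_{n,y}\mid U_j,\ j\notin K)\le Cn^{-2},
\end{equation}
which proves the first assertion.

Now fix $k$ and take $K=\{k+1,\dots,n-k\}$. By \eqref{ints}, $S$ has mean $(0,n^2/\alpha^2+O(n))$. Center $S$ and divide its coordinates by $n^{1/2}$ and $n^{3/2}$. By Lyapunov's theorem, the result converges in law to the Gaussian density $\varphi$ with the nondegenerate covariance
\[
\int_0^1\begin{pmatrix}1&r\\ r&r^2\end{pmatrix}\Ll''(h(r))\,dr .
\]
By \eqref{cf}, the characteristic functions, restricted to the rescaled square, also converge in $L^1$. For fixed values of the $2k$ outer increments, the prescribed value of $S$ is $(O(1),y+O(n))$. Fourier inversion therefore gives
\begin{equation}\label{loc}
n^2\,\bQ_n(\cV_{n,y}\mid U_j,\ j\notin K)\to\varphi(0,\zeta).
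\end{equation}

\emph{Step 2: positivity.} The reversal $(U_j)\mapsto(-U_{n+1-j})$ preserves $\bQ_n$ and $\cV_{n,y}$, and it turns $V_j$ into $V_{n-j}-V_n$. The event
\[
\mathcal P_k=\{V_j>0\text{ and }V_{n-j}-V_n>0\text{ for }1\le j\le k\}
\]
depends only on the outer increments, whose law converges in total variation. So \eqref{sup} and \eqref{loc} give
\[
n^2\,\bQ_n(\cV_{n,y}\cap\mathcal P_k)\to p_k^2\,\varphi(0,\zeta),
\]
where $p_k$ is the probability that a walk with i.i.d.\ steps of law $\nu_{h_*}$ is positive at times $1,\dots,k$. This walk has positive drift, so $p_k\downarrow p>0$.

Let $j\le n/2$. Then $h_1,\dots,h_j$ are positive and at least half of them are $\ge h_*/2$. Hence $V_j$ has mean at least $cj$, and the fourth moment inequality gives $\bQ_n(V_j\le0)\le Cj^{-2}$. By reversal and by \eqref{sup} with $K=\{j:j>n/2\}$,
\[
0\le\bQ_n(\cV_{n,y}\cap\mathcal P_k)-\bQ_n(\cV_{n,y}^+)\le2\sum_{k<j\le n/2}\bQ_n(\{V_j\le0\}\cap\cV_{n,y})\le\frac C{k\,n^2}.
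\]
Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

In \eqref{gauss}, write $n=\alpha\sqrt L+uL^{1/4}$. We have $n\le(\alpha+|u|)\sqrt L$. We also have $L/n^2\le C(1+u^4)$, because $n<\alpha\sqrt L/2$ forces $|u|\ge\alpha L^{1/4}/2$. By Lemma~\ref{llt}, $L$ times the $n$-th term of the sum is therefore at most
\[
C(1+u^4)\,e^{-Iu^2/(\alpha+|u|)} .
\]
When $L\to\infty$ and $u$ converges, the same quantity tends to $\alpha^{-2}p^2e^{-Iu^2/\alpha}\varphi(0,-2u\alpha^{-5/2})$. The values of $u$ are spaced by $L^{-1/4}$, so dominated convergence gives, for some $b>0$,
\begin{equation}\label{bead}
\cB_L\sim b\,m_L,\qquad m_L:=(1+L)^{-3/4}e^{-2\sqrt{JL}} .
\end{equation}

\subsection{From one bead to the polymer}
For fixed $k$ we have $m_{L-k}/m_L\to1$. For $k\le L/2$ we have $\sqrt L-\sqrt{L-k}\le\sqrt k/2$, so that
\begin{equation}\label{subexp}
m_km_{L-k}/m_L\le2e^{-\sqrt{Jk}} .
\end{equation}
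By \eqref{bead}, $\cF_L\sim b'm_L$ with $b'=(1+tx^2)b$. By \eqref{finite}, $\cZ(t,1)$ is finite, and then \eqref{ren} forces $\cF(t,1)<1$. For $r_L=\tZ_L(t)/m_L$ and $L\ge1$, equation \eqref{ren} reads
\begin{equation}\label{jump}
r_L=\frac{\cB_L}{m_L}+\sum_{1\le k\le L/2}\frac{\cF_km_{L-k}}{m_L}\,r_{L-k}+\sum_{0\le k<L/2}\frac{m_k\cF_{L-k}}{m_L}\,r_k .
\end{equation}
By \eqref{subexp}, the coefficients in both sums are at most $Ce^{-\sqrt{Jk}}$, and those of the first sum add up to $\cF(t,1)+o(1)$. Thus, for every $k_0$,
\[
r_L\le C(k_0)+\Big(\cF(t,1)+o(1)+C\sum_{k>k_0}e^{-\sqrt{Jk}}\Big)\max_{k<L}r_k .
\]
The bracket is eventually bounded by a constant less than $1$ if $k_0$ is large. Hence $(r_L)$ is bounded.

The last sum in \eqref{jump} now tends to $b'\cZ(t,1)$ by dominated convergence. Taking the upper and the lower limit in \eqref{jump} shows that both equal $(b+b'\cZ(t,1))/(1-\cF(t,1))$. We have proved that
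\begin{equation}\label{colt}
\tZ_L(t)\sim c\,L^{-3/4}e^{-2\sqrt{JL}} .
\end{equation}
For $t=1$, in view of \eqref{ident}, this is Theorem~\ref{main}(3).\qed

\section{The critical point: proof of Theorem \ref{main}(2)}\label{sec:critical}

Let $\beta=\beta_c$, so that $\Gamma_\beta=1$. Take $t\in[\frac12,1]$ and $q=e^{-s}$, with $0<\Re s\le1$ and $|\Im s|\le\pi$. Constants do not depend on $t$ or $s$ in this section.

\subsection{A three-term recurrence}
For $v\in\Z$ let
\[
R_v=\sum_{N\ge0}t^N\,\bE\big[q^{N+G_N};\,V_{N+1}=v\big],\qquad\text{so that}\qquad\cZ(t,q)=c_\beta R_0 .
\]
Then $R_{-v}=R_v$. The bound $|R_v|\le e^{-h|v|}\sum_N|q|^Ne^{(N+1)\Ll(h)}$, with $h>0$ small, shows that $R_v$ decays exponentially. This justifies the summations by parts below.

Let $\Delta f_v=f_{v+1}+f_{v-1}-2f_v$ and $\mu=x+x^{-1}-2=2/\sigma^2$. The step distribution $\nu_0$ satisfies $(\mu-\Delta)\nu_0=\mu1_{\{0\}}$. Conditioning on $V_N$ gives $R=\nu_0*(1_{\{0\}}+tq^{|\cdot|+1}R)$. Hence
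\begin{equation}\label{rec}
-\Delta R_v+W_vR_v=\mu1_{\{v=0\}},\qquad W_v=\mu\big(1-tq^{|v|+1}\big).
\end{equation}
Note that $\Re W_v\ge0$. Differentiating $R_0$ in $s$ produces the factor $-\sum_{i=1}^N(|V_i|+1)$. Cutting the walk at time $i$ and reversing its second part, we get
\begin{equation}\label{der}
\partial_sR_0=-\sum_{v\in\Z}(|v|+1)\,tq^{|v|+1}R_v^2 .
\end{equation}

\subsection{The energy estimate}
\begin{proposition}\label{bound}
We have $|R_v|\le|R_0|\le C|s|^{-1/3}$ for all $v$, and $|\partial_sR_0|\le C|s|^{-4/3}$.
\end{proposition}

\begin{proof}
Write $s=\rho+i\theta$ and $\delta=|s|<4$. By conjugation we may assume $\theta\ge0$.

\emph{Step 1: partial sums of $W$.} We claim that there is $\eta\in(0,1]$ such that
\begin{align}
\sum_{|v|<k}(\Re W_v+\eta\Im W_v)&\ge c\,k\min(1,k\delta)&&\text{for all }k\ge1,\label{Wa}\\
\sum_{|v|<k}(|v|+1)\Re W_v&\ge c\,k^2&&\text{if }k\delta\ge1.\label{Wb}
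\end{align}
Let $w_j=1-e^{-js}$, so that $W_v=\mu(1-t)+\mu t\,w_{|v|+1}$. If $k\delta<1$, then $\Re w_j\ge j\rho/4$ and $\Im w_j\ge j\theta/4$ for $j\le k$. This gives \eqref{Wa} for any fixed $\eta$.

If $k\delta\ge1$, then $k\rho\ge\frac12$ or $k\theta\ge\frac12$. We have
\[
\Re w_j\ge\max\big(1-e^{-j\rho},\tfrac12(1-\cos j\theta)\big).
\]
Using Lemma~\ref{trig} in the second case, we find $\sum_{j\le k}\Re w_j\ge ck$. Since $|\Im W_v|\le\mu$, \eqref{Wa} follows for $\eta$ small. Finally, $0\le\Re w_j\le2$ implies $(\sum_{j\le k}\Re w_j)^2\le4\sum_{j\le k}j\Re w_j$, which gives \eqref{Wb}.

\emph{Step 2: monotonicity.} Let $y_v=|R_v|^2$. For $v\ge1$, by \eqref{rec},
\begin{equation}\label{convex}
\Delta y_v=|R_{v+1}-R_v|^2+|R_{v-1}-R_v|^2+2y_v\Re W_v\ge2y_v\Re W_v\ge0 .
\end{equation}
So $(y_v)_{v\ge0}$ is convex and tends to $0$. It is therefore nonincreasing, and $|R_v|\le|R_0|$. With $d_k=y_{k-1}-y_k\ge0$, any $f$ of polynomial growth satisfies
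\begin{equation}\label{abel}
\sum_{v\in\Z}f_vy_v=\sum_{k\ge1}d_k\sum_{|v|<k}f_v .
\end{equation}

\emph{Step 3: the bound on $R_0$.} Multiply \eqref{rec} by $\overline{R_v}$ and sum over $v$:
\begin{equation}\label{energy}
D+\sum_vW_vy_v=\mu\overline{R_0},\qquad D:=\sum_v|R_{v+1}-R_v|^2 .
\end{equation}
Add the real part to $\eta$ times the imaginary part. By \eqref{abel} and \eqref{Wa},
\begin{equation}\label{coer}
D+\sum_{k\ge1}k\min(1,k\delta)\,d_k\le C|R_0| .
\end{equation}
Let $m=\lceil\delta^{-1/3}\rceil$. For $k\ge m$ we have $k\min(1,k\delta)\ge\delta^{1/3}/2$. Hence $y_{m-1}=\sum_{k\ge m}d_k\le C\delta^{-1/3}|R_0|$. By the Cauchy--Schwarz inequality,
\[
|R_0|^2\le2y_{m-1}+2(m-1)D\le C\delta^{-1/3}|R_0| ,
\]
that is, $|R_0|\le C\delta^{-1/3}$.

\emph{Step 4: the bound on the derivative.} By \eqref{der} and \eqref{abel},
\[
|\partial_sR_0|\le\sum_v(|v|+1)y_v\le2\sum_{k\ge1}k^2d_k .
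\]
By \eqref{coer}, the terms with $k\delta<1$ contribute at most $C|R_0|/\delta\le C\delta^{-4/3}$. For the other terms, note that $\sum_{v\ge1}v\,\Delta y_v=y_0$, so that \eqref{convex} gives $\sum_{v\in\Z}|v|\,y_v\Re W_v\le y_0$. With \eqref{Wb}, \eqref{abel} and the real part of \eqref{energy}, we obtain
\[
c\sum_{k\ge1/\delta}k^2d_k\le\sum_v(|v|+1)\,y_v\Re W_v\le y_0+\mu|R_0|\le C\delta^{-2/3}\le C\delta^{-4/3}.\qedhere
\]
\end{proof}

\subsection{The Airy limit}
Fix $\lambda\ge0$ and $z$ with $\Re z>0$. For $L$ large, take $\eps=L^{-1/3}$, $t=e^{-\lambda\eps^2}$ and $s=z\eps^3$. The function
\[
\psi(u)=\Ai\big((\mu z)^{1/3}(u+\lambda/z)\big)
\]
solves $\psi''=\mu(\lambda+zu)\psi$. Since $|\arg z^{1/3}|<\pi/6$, it decays faster than exponentially as $u\to+\infty$, and so do its derivatives.

Let $\phi_v=\psi(\eps|v|)$. In this paragraph, error terms may depend on $\lambda$ and $z$. We have $W_v=\mu\eps^2(\lambda+z\eps|v|)+O(\eps^3(1+\eps|v|)^2)$, so Taylor's formula gives
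\[
-\Delta\phi_0+W_0\phi_0=-2\eps\psi'(0)+O(\eps^2),\qquad\sum_{v\ne0}|-\Delta\phi_v+W_v\phi_v|=O(\eps^2).
\]
Multiply \eqref{rec} by $\phi_v$ and sum by parts. Since $|R_v|=O(1/\eps)$ uniformly in $v$ by Proposition~\ref{bound},
\[
\mu\psi(0)=-2\eps R_0\,\psi'(0)+O(\eps).
\]
In particular $\psi'(0)\ne0$, since otherwise $\psi(0)$ would vanish too, and $\psi$ would be zero. Therefore
\begin{equation}\label{airy}
\Phi_{\lambda,L}(z):=\eps R_0\ \longrightarrow\ \Phi_\lambda(z):=-\frac{\mu^{2/3}}{2z^{1/3}}\,\frac{\Ai}{\Ai'}\big(\mu^{1/3}\lambda z^{-2/3}\big).
\end{equation}

\subsection{Extraction of the coefficients}
The functions $\Phi_{\lambda,L}$ are holomorphic, and locally bounded uniformly in large $L$ by Proposition~\ref{bound}. By Vitali's theorem, their derivatives converge too. The same proposition gives
\[
|\Phi_{\lambda,L}'(1+iu)|\le C|1+iu|^{-4/3}\qquad\text{for }|u|\le\pi L .
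\]
Now $c_\beta\Phi_{\lambda,L}(z)=\eps\sum_k\tZ_k(t)e^{-kz/L}$. Differentiate this series, extract the term $k=L$, and apply dominated convergence:
\begin{equation}\label{critt}
\begin{split}
L^{2/3}\,\tZ_L\big(e^{-\lambda L^{-2/3}}\big)&=-\frac{c_\beta}{2\pi}\int_{-\pi L}^{\pi L}\Phi_{\lambda,L}'(1+iu)\,e^{1+iu}\,du\\
&\longrightarrow-\frac{c_\beta}{2\pi}\int_\R\Phi_\lambda'(1+iu)\,e^{1+iu}\,du .
\end{split}
\end{equation}
Take $\lambda=0$. We have
\[
-\frac{\Ai(0)}{\Ai'(0)}=\frac{\Gamma(1/3)}{3^{1/3}\Gamma(2/3)},\qquad\frac1{2\pi}\int_\R(1+iu)^{-4/3}e^{1+iu}\,du=\frac1{\Gamma(4/3)}=\frac3{\Gamma(1/3)} .
\]
So the limit equals $c_\beta\mu^{2/3}/(2\cdot3^{1/3}\Gamma(2/3))$. As $\mu=2/\sigma^2$, this is the constant of Theorem~\ref{main}(2).\qed

\section{The horizontal extension: proof of Theorem \ref{ext}}\label{sec:ext}

\subsection{Extended and collapsed phases}
Suppose that $n_L\to\infty$ and that $n_L^{-1}\log E_{L,\beta}[t^{N_l}]$ converges, for $t$ near $1$, to a function differentiable at $1$. Then, by Chernoff's bound, $N_l/n_L$ converges in probability to its derivative at $1$.

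For $\beta<\beta_c$ and $n_L=L$, the limit is $\log(q_1/q_t)$ by \eqref{extt}. The series $\cF$ is made of monomials $t^Nq^L$ with $1\le N\le L$, and $N<L$ for some of them. It converges when $\max(t,1)\,q\le q_1'$, hence near $(1,q_1)$. By the implicit function theorem, the derivative exists and equals
\[
e(\beta)=\frac{\partial_t\cF(1,q_1)}{q_1\,\partial_q\cF(1,q_1)}\in(0,1).
\]

For $\beta>\beta_c$ and $n_L=\sqrt L$, the limit is $2\sqrt{J(1)}-2\sqrt{J(t)}$ by \eqref{colt}. Since $\ell(\pm h_*)=0$, we have $J'(1)=-2h_*$. The derivative is thus $2h_*/\sqrt J=a(\beta)$.

\subsection{Critical point}
We use Shepp's formula (\cite{She82}, see also \cite{Jan07}): for $\xi\ge0$,
\[
\int_0^\infty e^{-\xi T}\,\mathbb E\big[e^{-\sqrt2\,T^{3/2}\cA}\big]\,\frac{dT}{\sqrt T}=-\sqrt\pi\,\frac{\Ai(\xi)}{\Ai'(\xi)} .
\]
Rescale $T$, and then substitute $r=\sigma T^{3/2}\cA$. For $z>0$, this turns \eqref{airy} into
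\[
\Phi_\lambda(z)=\int_0^\infty\mathbb E\big[e^{-\lambda T-z\sigma T^{3/2}\cA}\big]\frac{dT}{\sigma\sqrt{2\pi T}}=\int_0^\infty e^{-zr}k_\lambda(r)\,dr ,
\]
where, for a constant $C_0$ independent of $\lambda$,
\[
k_\lambda(r)=C_0\,r^{-2/3}\,\mathbb E\big[\cA^{-1/3}e^{-\lambda r^{2/3}(\sigma\cA)^{-2/3}}\big].
\]
The case $\lambda=0$ shows that $\mathbb E[\cA^{-1/3}]<\infty$. The continuous function $rk_\lambda(r)$ has Laplace transform $-\Phi_\lambda'$, which is integrable on the line $\Re z=1$. By Fourier inversion, the limit in \eqref{critt} is $c_\beta k_\lambda(1)$. Hence
\[
E_{L,\beta}\big[e^{-\lambda N_l/L^{2/3}}\big]\longrightarrow\frac{k_\lambda(1)}{k_0(1)}=\frac{\mathbb E[\cA^{-1/3}e^{-\lambda(\sigma\cA)^{-2/3}}]}{\mathbb E[\cA^{-1/3}]}\qquad(\lambda\ge0),
\]
which proves convergence to the biased law.

It remains to express this law through $g_1$. The local time $\Lambda$ of $B$ at $0$ is carried by the zeros of $B$. We define the law of $g_r$ given $B_{g_r}=0$ by disintegrating the measure $\mathbb E[d\Lambda_T]$ with respect to the area $r=\int_0^T|B_s|\,ds$, for which $T=g_r$. For measurable $f\ge0$,
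\begin{align*}
\mathbb E\int_0^\infty f\Big(T,\int_0^T|B_s|\,ds\Big)\,d\Lambda_T&=\int_0^\infty\mathbb E\big[f(T,T^{3/2}\cA)\big]\frac{dT}{\sqrt{2\pi T}}\\
&=\frac2{3\sqrt{2\pi}}\int_0^\infty r^{-2/3}\,\mathbb E\big[\cA^{-1/3}f\big((r/\cA)^{2/3},r\big)\big]\,dr .
\end{align*}
The weakly continuous version of this conditional law is therefore that of $(r/\cA)^{2/3}$ biased by $\cA^{-1/3}$. Taking $r=1$ completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{BGW92} R. Brak, A. J. Guttmann and S. G. Whittington, \emph{A collapse transition in a directed walk model}, J. Phys. A \textbf{25} (1992), 2437--2446.
\bibitem{CNP16} P. Carmona, G. B. Nguyen and N. P\'etr\'elis, \emph{Interacting partially directed self avoiding walk. From phase transition to the geometry of the collapsed phase}, Ann. Probab. \textbf{44} (2016); arXiv:1306.4887.
\bibitem{CNPT18} P. Carmona, G. B. Nguyen, N. P\'etr\'elis and N. Torri, \emph{Interacting partially directed self-avoiding walk: a probabilistic perspective}, J. Phys. A \textbf{51} (2018); arXiv:1802.08745.
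\bibitem{CP15} P. Carmona and N. P\'etr\'elis, \emph{Interacting partially directed self avoiding walk: scaling limits}, arXiv:1507.08332 (2015). Our references to statements and constants are to this preprint.
\bibitem{CNW73} J. Chover, P. Ney and S. Wainger, \emph{Functions of probability measures}, J. Analyse Math. \textbf{26} (1973), 255--302.
\bibitem{DKW15} D. Denisov, M. Kolb and V. Wachtel, \emph{Local asymptotics for the area of random walk excursions}, J. London Math. Soc. \textbf{91} (2015), 495--513.
\bibitem{DH96} R. Dobrushin and O. Hryniv, \emph{Fluctuations of shapes of large areas under paths of random walks}, Probab. Theory Related Fields \textbf{105} (1996), 423--458.
\bibitem{Don97} R. A. Doney, \emph{One-sided local large deviation and renewal theorems in the case of infinite mean}, Probab. Theory Related Fields \textbf{107} (1997), 451--465.
\bibitem{Fel68} W. Feller, \emph{An introduction to probability theory and its applications}, Vol. I, 3rd ed., Wiley, 1968.
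\bibitem{FL01} P. Flajolet and G. Louchard, \emph{Analytic variations on the Airy distribution}, Algorithmica \textbf{31} (2001), 361--377.
\bibitem{Jan07} S. Janson, \emph{Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas}, Probab. Surveys \textbf{4} (2007), 80--145.
\bibitem{LP22} A. Legrand and N. P\'etr\'elis, \emph{A sharp asymptotics of the partition function for the collapsed interacting partially directed self-avoiding walk}, J. Stat. Phys. \textbf{186} (2022), article 41.
\bibitem{NP13} G. B. Nguyen and N. P\'etr\'elis, \emph{A variational formula for the free energy of the partially directed polymer collapse}, J. Stat. Phys. \textbf{151} (2013), 1099--1120.
\bibitem{OP07} A. L. Owczarek and T. Prellberg, \emph{Exact solution of semi-flexible and super-flexible interacting partially directed walks}, J. Stat. Mech. (2007), P11010.
\bibitem{OPB93} A. L. Owczarek, T. Prellberg and R. Brak, \emph{The tricritical behavior of self-interacting partially directed walks}, J. Stat. Phys. \textbf{72} (1993), 737--772.
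\bibitem{PW17} E. Perfilev and V. Wachtel, \emph{Local asymptotics for the area under the random walk excursion}, arXiv:1708.06189.
\bibitem{Pre95} T. Prellberg, \emph{Uniform $q$-series asymptotics for staircase polygons}, J. Phys. A \textbf{28} (1995), 1289--1304.
\bibitem{She82} L. A. Shepp, \emph{On the integral of the absolute value of the pinned Wiener process}, Ann. Probab. \textbf{10} (1982), 234--239.
\bibitem{ZL68} R. Zwanzig and J. I. Lauritzen, \emph{Exact calculation of the partition function for a model of two-dimensional polymer crystallization by chain folding}, J. Chem. Phys. \textbf{48} (1968), 3351.
\end{thebibliography}

\end{document}
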